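\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.55cm, right=2.55cm, bottom=3cm, top=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{question}{Question}[section]
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\PSH}{PSH}
\numberwithin{equation}{section}

\begin{document}

\title{CscK metrics and $\alpha$-invariants under Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\theta)$ be a compact K\"ahler manifold of dimension $n$ with $\ric(\theta)\ge-\theta$ and diameter at most $D$. We prove that Tian's $\alpha$-invariant estimate holds on $(X,\theta)$ with constants depending only on $n$ and $D$. No lower bound on the volume is required. If also $\ric(\theta)\le0$, we deduce that the cscK metrics in $K_X+t[\theta]$, for small $t$, have potentials, normalized volume forms and diameters bounded in terms of $n$ and $D$ alone. These metrics therefore form a Gromov-Hausdorff precompact family, even when the manifold varies and the volume collapses. We obtain a similar bound for the K\"ahler-Ricci flow.
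\end{abstract}

\maketitle

\section{Introduction}

A moduli theory for constant scalar curvature K\"ahler (cscK) metrics needs an existence theorem, together with a compactness theorem in which the complex structure is allowed to vary. On minimal models, existence is well understood. Building on the work of Chen-Cheng \cite{CC}, it is shown in \cite{JSS, SD} that if $K_X$ is nef and $\gamma$ is a K\"ahler class, then
$$\gamma_t=K_X+t\gamma$$
contains a cscK metric $\omega_t$ for all small $t>0$. Here $K_X$ also denotes the class $2\pi c_1(K_X)$. This paper is about compactness.

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and suppose that $K_X$ contains a smooth semipositive form $\eta$. This is the case when $K_X$ is semiample. Yau's theorem \cite{Y} gives a K\"ahler metric $\theta\in\gamma$ with $\ric(\theta)=-\eta$. After replacing $\gamma$ by a multiple, we have
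\begin{equation}\label{eqn:twosided}
-\theta\le\ric(\theta)\le0 .
\end{equation}
For semiample $K_X$, Guo-Jian-Shi-Song \cite{GJSS} proved that the metrics $\omega_t$ have bounded diameter and are precompact as $t\to0$. Fong-Liu \cite{FL} then proved that they converge to the canonical model with its twisted K\"ahler-Einstein metric. In both works $X$ and $\gamma$ are fixed, and the constants depend on them. The moduli problem that motivates \cite{GJSS} leads to the following question.

\begin{question}\label{q}
Do the metrics $\omega_t$ form a precompact family when $X$ and $\gamma$ vary?
\end{question}

For curves of genus at least two, $\omega_t$ is a multiple of the hyperbolic metric, so some bound on the diameter of the background metric has to be assumed. In higher dimensions $\omega_t$ need not be Einstein, and its volume tends to $0$ unless $K_X$ is big. The compactness theorems for cscK metrics in \cite{TV, CW, ZZ} assume non-collapsing, and the estimates of \cite{PTT} concern a given family of fixed volume. They do not apply here.

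We show that a diameter bound is all that has to be added to \eqref{eqn:twosided}. Denote by $\cK(n,D)$ the collection of compact connected K\"ahler manifolds $(X,\theta)$ of dimension $n$ with
$$\ric(\theta)\ge-\theta,\qquad \diam(X,\theta)\le D.$$
For a K\"ahler metric $\omega$, let $\mu_\omega=\omega^n/[\omega]^n$ be its normalized volume form. We measure how close $\gamma_t$ is to the canonical class by the cohomological quantity
$$\epsilon(t)=\Big(t\frac{d}{dt}\Big)^2\log \gamma_t^n .$$

\begin{theorem}\label{thm:main}
Given $n$, $D$ and $q>2n$, there exist $\epsilon_0=\epsilon_0(n,D)>0$ and $C=C(n,D,q)$ with the following property. Let $(X,\theta)\in\cK(n,D)$ satisfy $\ric(\theta)\le0$, and let $\gamma=[\theta]$. If $t\in(0,1]$ and $\epsilon(t)\le\epsilon_0$, then $\gamma_t$ contains a cscK metric, and every cscK metric $\omega\in\gamma_t$ satisfies
\begin{equation}\label{eqn:geom}
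\diam(X,\omega)\le C,\qquad \mu_\omega\big(B_\omega(x,r)\big)\ge C^{-1}r^q\quad\text{for all } x\in X,\ r\in(0,1].
\end{equation}
In particular, the cscK manifolds obtained from all such $(X,\theta,t)$ form a precompact set in the Gromov-Hausdorff topology.
\end{theorem}

The condition on $t$ is mild. Let $\nu$ be the numerical dimension of $K_X$, and let $a_\nu=K_X^\nu\cdot\gamma^{n-\nu}/\gamma^n>0$. We will see that
\begin{equation}\label{eqn:eps}
0\le\epsilon(t)\le \frac{2^nn^2}{a_\nu}\,t,\qquad \int_0^1\epsilon(t)\,\frac{dt}{t}\le n .
\end{equation}
So the theorem applies to every $t\le c(n,D)\,a_\nu$. Whatever the value of $a_\nu$, it also applies to every $t\in(0,1]$ outside a set of logarithmic measure at most $n/\epsilon_0$.

The main difficulty lies in the very first step of the usual theory. The estimates of Ko\l{}odziej \cite{K}, Chen-Cheng \cite{CC} and Guo-Phong-Song-Sturm \cite{GPSS} all rest on the exponential integrability of plurisubharmonic functions, that is, on Tian's $\alpha$-invariant \cite{Ti}. This integrability is proved in holomorphic charts. A manifold in $\cK(n,D)$ may be collapsed, and then it has no charts of definite size. Our central result is that the estimate holds nevertheless.

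\begin{theorem}\label{thm:alpha}
There exist $\alpha=\alpha(n,D)>0$ and $C=C(n,D)$ such that, for every $(X,\theta)\in\cK(n,D)$ and every $\theta$-plurisubharmonic function $u$ with $\sup_Xu=0$,
$$\int_Xe^{-\alpha u}\,d\mu_\theta\le C .$$
\end{theorem}

Uniform estimates of this kind were obtained by Di Nezza-Guedj-Guenancia \cite{DGG} along holomorphic families, and by Y. Li \cite{Li} along polarized Calabi-Yau degenerations. In the non-collapsed case one has the holomorphic charts of Liu-Sz\'ekelyhidi \cite{LS}. We are not aware of an earlier estimate depending only on $n$ and $D$.

Theorem \ref{thm:alpha} has a converse, contained in Proposition \ref{prop:geom}: the two constants $\alpha$ and $C$ control the diameter. For example, suppose $\ric(\theta)\ge0$, and let $\alpha_*$ be the largest exponent for which the integrals above are all at most $2$. By scaling and H\"older's inequality, the two results give
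$$C_n^{-1}\le\alpha_*\diam(X,\theta)^2\le C_n .$$

We give two further applications, which need no upper bound on the Ricci curvature. Write $R(\omega)=\tr_\omega\ric(\omega)$ for the scalar curvature.

\begin{theorem}\label{thm:further}
Let $(X,\theta)\in\cK(n,D)$ and $q>2n$.
\begin{enumerate}
\item[(a)] If a K\"ahler metric $\omega\in[\theta]$ satisfies $R(\omega)\le\Lambda$ and $\int_X\log(\omega^n/\theta^n)\,d\mu_\omega\le\Lambda$, then \eqref{eqn:geom} holds with $C=C(n,D,q,\Lambda)$.
\item[(b)] Let $\omega(s)$, $s\in[0,T)$, solve the K\"ahler-Ricci flow $\partial_s\omega=-\ric(\omega)$ with $\omega(0)=\theta$. For $0\le s<T/2$, the metric $\omega(s)/(1+s)$ satisfies \eqref{eqn:geom} with $C=C(n,D,q)$.
\end{enumerate}
\end{theorem}

When $K_X$ is nef we have $T=\infty$, and (b) bounds the normalized flow for all time. With constants depending on $(X,\theta)$, this is known from \cite{GPSS, GPSS2, Vu}. When $K_X$ is semiample, combining (b) with \cite{LTZ} shows that the canonical model has diameter at most $C(n,D)$ as soon as $X$ carries one K\"ahler metric with $\ric\ge-1$ and diameter at most $D$.

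Theorem \ref{thm:main} answers Question \ref{q} when the background diameter is bounded. We do not identify the limit spaces when $X$ varies, and we do not treat degenerations in which cusps form.

In \S\ref{sec:reduction} we reduce Theorem \ref{thm:main} to Theorem \ref{thm:alpha} and an a priori estimate for the cscK system. Theorem \ref{thm:alpha} is proved in \S\ref{sec:alpha}, independently of the other sections. We bound the entropy in \S\ref{sec:entropy} and derive the $L^\infty$ estimates in \S\ref{sec:Linfty}. The K\"ahler-Ricci flow is treated in \S\ref{sec:flow}.

\section{Reduction to uniform a priori estimates}\label{sec:reduction}

We write $\Delta_\omega=\tr_\omega\ddbar$ and $\sigma_\psi=\sigma+\ddbar\psi$. We denote by $\PSH_0(\sigma)$ the set of $\sigma$-plurisubharmonic functions with supremum $0$. Let $\sigma$ be a smooth closed real $(1,1)$-form in a K\"ahler class, let $\mu$ be a smooth positive volume form of mass one, and let $A\ge1$. We call the pair $(\sigma,\mu)$ \emph{$A$-integrable} if
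\begin{equation}\label{eqn:integrable}
\int_Xe^{-\psi/A}\,d\mu\le A\qquad\text{for all }\psi\in\PSH_0(\sigma).
\end{equation}
If $\sigma\le2\theta$, then $\psi/2\in\PSH_0(\theta)$. So Theorem \ref{thm:alpha} gives a constant $A=A(n,D)$ such that
\begin{equation}\label{eqn:transfer}
(X,\theta)\in\cK(n,D),\quad \sigma\le2\theta\quad\Longrightarrow\quad(\sigma,\mu_\theta)\text{ is $A$-integrable}.
\end{equation}

Put $\eta=-\ric(\mu)=\ddbar\log\mu$ and $c=n[\eta]\cdot[\sigma]^{n-1}/[\sigma]^n$. A K\"ahler metric $\omega=\sigma_\varphi$ with $\sup_X\varphi=0$ is cscK exactly when
\begin{equation}\label{eqn:cscK}
\mu_\omega=e^F\mu,\qquad \Delta_\omega F=c-\tr_\omega\eta .
\end{equation}
In this case $R(\omega)=-c$. The following estimate is proved in \S\ref{sec:entropy} and \S\ref{sec:Linfty}.

\begin{theorem}\label{thm:tech}
There exist $\epsilon_0=\epsilon_0(n,A)>0$ and $C=C(n,A)$ with the following property. Suppose that $(\sigma,\mu)$ is $A$-integrable, that $\sigma$ is K\"ahler, that $0\le\eta\le\sigma$, and that
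\begin{equation}\label{eqn:variance}
\int_X(\tr_\sigma\eta-c)^2\,d\mu_\sigma\le\epsilon_0 .
\end{equation}
Then \eqref{eqn:cscK} has a solution, and every solution satisfies $\|\varphi\|_{L^\infty}+\|F\|_{L^\infty}\le C$.
\end{theorem}

To pass from this to geometry we need two results that are known on a fixed manifold. Since the dependence of the constants is the point of this paper, we include short proofs. Let $V_\sigma$ be the largest nonpositive $\sigma$-plurisubharmonic function. By \cite{BK}, $V_\sigma$ is a decreasing limit of smooth $\sigma$-plurisubharmonic functions, whose suprema necessarily tend to $0$. We can therefore fix a smooth $\rho\in\PSH_0(\sigma)$ with $\rho\ge V_\sigma-1$. When $\sigma\ge0$ we take $\rho=V_\sigma=0$.

The next lemma is a form of the comparison method of Guo-Phong-Tong \cite{GPT}.

\begin{lemma}\label{lemma:compare}
Let $\omega=\sigma_\varphi$ be K\"ahler, let $s\in\mathbb R$, and let $a>\int_X(\rho-\varphi-s)_+\,d\mu_\omega$. Then there exists $\psi\in\PSH_0(\sigma)$ such that
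$$\rho-\varphi-s\le a\delta^{-n}+\delta(1-\psi)\qquad\text{for all }\delta\in(0,1].$$
\end{lemma}

\begin{proof}
Choose a smooth positive function $w\ge\rho-\varphi-s$ with $\int_Xw\,d\mu_\omega=a$. By \cite{Y}, there is a smooth $\psi\in\PSH_0(\sigma)$ with $\sigma_\psi^n=a^{-1}w\,\omega^n$. At a maximum point of
$$\Psi=\rho-\varphi-s+\delta(\psi-\rho)$$
we have $(1-\delta)\sigma_\rho+\delta\sigma_\psi\le\omega$, and hence $w\le a\delta^{-n}$. Since $\psi\le V_\sigma\le\rho+1$, it follows that $\Psi\le a\delta^{-n}+\delta$ on $X$. The lemma follows because $\rho\le0$.
\end{proof}

We first recall Ko\l{}odziej's estimate \cite{K}, in the uniform version of \cite{DGG, GPTW}.

\begin{prop}\label{prop:K}
Let $(\sigma,\mu)$ be $A$-integrable, and let $\omega=\sigma_\varphi$ be K\"ahler with $\sup_X\varphi=0$. If $\|\mu_\omega/\mu\|_{L^p(\mu)}\le\Lambda$ for some $p>1$, then
$$V_\sigma-C\le\varphi\le V_\sigma,\qquad C=C(n,A,p,\Lambda).$$
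\end{prop}

\begin{proof}
By \eqref{eqn:integrable} and H\"older's inequality, $\|\psi\|_{L^{2n+2}(\mu_\omega)}\le C$ for all $\psi\in\PSH_0(\sigma)$. Set
$$v=\rho-\varphi,\qquad \Phi(s)=\int_X(v-s)_+\,d\mu_\omega,\qquad m(s)=\mu_\omega\{v>s\}.$$
Since $v\le-\varphi$, we have $\Phi(s)\le s^{-1}\int_X\varphi^2d\mu_\omega\le1/2$ for $s\ge s_0$, where $s_0$ is uniform. For such $s$ and any $a\in(\Phi(s),1]$, Lemma \ref{lemma:compare} with $\delta=a^{1/(n+1)}$ gives $v-s\le a^{1/(n+1)}(2-\psi)$. Integrating over $\{v>s\}$ and letting $a\to\Phi(s)$, we obtain
$$\Phi(s)\le C\,\Phi(s)^{\frac1{n+1}}\,m(s)^{\frac{2n+1}{2n+2}} .$$
Thus $-\Phi'=m\ge C^{-1}\Phi^{2n/(2n+1)}$ almost everywhere on $[s_0,\infty)$. So $\Phi$ vanishes at $s_0+C$, which means that $v\le s_0+C$.
\end{proof}

The second result is the diameter estimate of \cite{GPSS, GPSS2, GT, Vu}, for bounded densities. We prove it through a Faber-Krahn inequality and the volume iteration of \cite{Ca}.

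\begin{prop}\label{prop:geom}
Let $(\sigma,\mu)$ be $A$-integrable, and let $\omega\in[\sigma]$ be K\"ahler with $\mu_\omega\le\Lambda\mu$. For every $q>2n$, \eqref{eqn:geom} holds with $C=C(n,A,\Lambda,q)$.
\end{prop}

\begin{proof}
Fix $x\in X$, and set $p=q/(2n)>1$ and $m(r)=\mu_\omega(B_\omega(x,r))$. Suppose that $m(r)\le2^{-q}$. Let $\chi:X\to[0,1]$ be a smooth function supported in $B_\omega(x,r)$ and equal to $1$ on $B_\omega(x,r/2)$. The function $g=1+m(r)^{-1/p}\chi$ satisfies
$$1\le\int_Xg\,d\mu_\omega\le\|g\|_{L^p(\mu_\omega)}\le2 .$$
Solve $(\omega+\ddbar\phi)^n=g\,\omega^n/\int_Xg\,d\mu_\omega$. Proposition \ref{prop:K} applies to both $\omega$ and $\omega+\ddbar\phi$, so $h=1+\sup_X\phi-\phi$ takes values in $[1,C]$. By the arithmetic-geometric mean inequality,
$$-\Delta_\omega h\ge n(g/2)^{1/n}-n\ge\tfrac14\,m(r)^{-2/q}\qquad\text{on }B_\omega(x,r/2).$$
For any Lipschitz function $\zeta$, integration by parts gives
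$$\int_X\zeta^2\,\frac{-\Delta_\omega h}{h}\,d\mu_\omega\le\int_X|\partial\zeta|_\omega^2\,d\mu_\omega .$$
Taking $\zeta=(r/2-d_\omega(x,\cdot))_+$, we get $r^2\,m(r)^{-2/q}\,m(r/4)\le C\,m(r)$. In terms of $y(r)=r^{-q}m(r)$, this reads
$$y(r/4)\le C\,y(r)^{1+2/q}.$$

Choose $y_0\in(0,2^{-q}]$ with $Cy_0^{2/q}\le1$. If $y(r)\le y_0$ for some $r\le1$, then by induction $y(4^{-j}r)\le y_0$ for all $j$. This is impossible, because $\omega$ is smooth and $q>2n$, so that $y(r)\to\infty$ as $r\to0$. Hence $m(r)\ge y_0r^q$ for $r\le1$. A minimizing geodesic of length $\ell$ contains the centers of at least $\ell/2$ disjoint unit balls, so $\diam(X,\omega)\le2/y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:alpha} and \ref{thm:tech}]
Take $\mu=\mu_\theta$ and $\sigma=\eta+t\theta\in\gamma_t$. Then $\sigma$ is K\"ahler and $0\le\eta\le\sigma\le2\theta$. By \eqref{eqn:transfer}, $(\sigma,\mu)$ is $A(n,D)$-integrable.

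To check \eqref{eqn:variance}, let $\lambda_1,\dots,\lambda_n\in[0,1]$ be the eigenvalues of $\eta$ with respect to $\sigma$, and put
$$P(\tau)=\frac{(e^\tau K_X+t\gamma)^n}{\gamma_t^n}=\int_X\prod_j\big(1+(e^\tau-1)\lambda_j\big)\,d\mu_\sigma .$$
By homogeneity, $(\log P)''(0)=\epsilon(t)$. We also have $P(0)=1$, $P'(0)=c$ and
$$P''(0)=\int_X\Big(\sum_j\lambda_j+\sum_{j\ne k}\lambda_j\lambda_k\Big)d\mu_\sigma\ge\int_X(\tr_\sigma\eta)^2\,d\mu_\sigma .$$
Therefore $\int_X(\tr_\sigma\eta-c)^2d\mu_\sigma\le\epsilon(t)$. Theorem \ref{thm:tech} now gives existence and the bound on $F$, and Proposition \ref{prop:geom} gives \eqref{eqn:geom}. The number of disjoint balls of radius $r\le1$ is at most $Cr^{-q}$, so Gromov's criterion gives precompactness.

Finally we verify \eqref{eqn:eps}. The numbers $a_k=K_X^k\cdot\gamma^{n-k}/\gamma^n$ lie in $[0,1]$ and vanish for $k>\nu$. Let $(p_k)$ be the probability vector proportional to $\binom nka_kt^{n-k}$. Under $(p_k)$, the mean of $n-k$ is $t\frac d{dt}\log\gamma_t^n$ and its variance is $\epsilon(t)$. The mean lies in $[0,n]$, which gives the integral bound. The variance is at most $n^2\sum_{k<\nu}p_k\le2^nn^2t/a_\nu$.
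\end{proof}

We remark that the hypothesis $\ric(\theta)\le0$ can be weakened to $\ric(\theta)\le\ddbar f$ for a smooth function $f$ with $|f|\le D$. One takes $\mu$ proportional to $e^f\mu_\theta$ and $\sigma=\eta+t\theta$. Then $\eta\ge0$ and $\sigma\le2\theta+\ddbar f$, so $(\sigma,\mu)$ is still $A(n,D)$-integrable.

\section{Uniform $\alpha$-invariant estimates}\label{sec:alpha}

We now prove Theorem \ref{thm:alpha}. The idea is to put $e^{-su}$ into the volume form of a new K\"ahler metric. Because $u$ is $\theta$-plurisubharmonic, the new metric again has a lower Ricci bound, however singular $u$ may be. As long as its diameter is bounded, its Green's function controls $\int_Xe^{-su}d\mu_\theta$. We then show that the diameter cannot grow while $s$ is small. Paths that preserve a lower Ricci bound, and the use of two Green's functions, go back to \cite{BM}; see also \cite{FGS}.

We need three facts from comparison geometry. There is a constant $C_0=C_0(n,D)\ge1$ such that the following hold on every compact K\"ahler manifold $(X,\omega)$ of dimension $n$ with $\ric(\omega)\ge-2\omega$ and $\diam(X,\omega)\le D+4$.
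\begin{enumerate}
\item[(R1)] Every unit ball has $\mu_\omega$-measure at least $C_0^{-1}$. This is the Bishop-Gromov inequality.
\item[(R2)] If $v$ is smooth and $\Delta_\omega v\ge-n$, then $\sup_Xv\le\int_Xv\,d\mu_\omega+C_0$. This follows from the lower bound $G\ge-C(n,D)/\mathrm{Vol}(X)$ for the Green's function \cite[Theorem 3.2]{BM}.
\item[(R3)] For almost every pair $(x,y)$, let $\ell_{xy}$ be the unique minimizing geodesic from $x$ to $y$. For every continuous $g\ge0$,
$$\int_{X\times X}\Big(\int_{\ell_{xy}}g\Big)\,d\mu_\omega(x)\,d\mu_\omega(y)\le C_0\int_Xg\,d\mu_\omega .$$
This is the segment inequality of Cheeger-Colding \cite[Theorem 2.11]{ChCo}.
\end{enumerate}

Fix $(X,\theta)\in\cK(n,D)$ and $u\in\PSH_0(\theta)$. By \cite{BK} and monotone convergence, we may assume that $u$ is smooth. For $s\in[0,1]$, the theorem of Aubin and Yau \cite{Au, Y} gives a unique smooth solution of
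\begin{equation}\label{eqn:path}
(\theta+\ddbar\psi_s)^n=e^{2\psi_s-su}\,\theta^n,\qquad \omega_s=\theta+\ddbar\psi_s>0 .
\end{equation}
It depends smoothly on $s$ by the implicit function theorem, and $\omega_0=\theta$. Since $\ddbar u\ge-\theta$,
\begin{equation}\label{eqn:ricci}
\ric(\omega_s)=\ric(\theta)-2(\omega_s-\theta)+s\,\ddbar u\ge-2\omega_s+(1-s)\theta\ge-2\omega_s .
\end{equation}
For a fixed $s$, we abbreviate
$$\psi=\psi_s,\qquad\mu=\mu_\theta,\qquad\mu'=\mu_{\omega_s}=h\mu,\qquad h=e^{2\psi-su},$$
and we set
$$H=\int_X(h-1)\log h\,d\mu,\qquad I=\int_X\psi\,(d\mu-d\mu').$$
Clearly $H\ge0$. The quantity $I$ is Aubin's functional, so $I\ge0$ as well.

\begin{lemma}\label{lemma:H}
If $\diam(X,\omega_s)\le D+4$, then
$$H+I\le2C_0s\qquad\text{and}\qquad\int_Xe^{-su}\,d\mu\le e^{6C_0}.$$
\end{lemma}

\begin{proof}
By \eqref{eqn:ricci}, (R2) applies to both $\theta$ and $\omega_s$. The function $\psi$ is $\theta$-plurisubharmonic, while $-\psi$ and $u-\psi$ are $\omega_s$-plurisubharmonic. Hence
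\begin{equation}\label{eqn:green}
\sup_X\psi\le\int_X\psi\,d\mu+C_0,\qquad\inf_X\psi\ge\int_X\psi\,d\mu'-C_0,
\end{equation}
and
$$-\sup_X\psi\le\sup_X(u-\psi)\le\int_X(u-\psi)\,d\mu'+C_0 .$$
Combining the last inequality with the first one in \eqref{eqn:green}, we find
\begin{equation}\label{eqn:u}
\int_X(-u)\,d\mu'\le C_0+\sup_X\psi-\int_X\psi\,d\mu'\le2C_0+I .
\end{equation}
Since $u\le0$, it follows that
$$H=\int_X(2\psi-su)\,(d\mu'-d\mu)\le-2I+s\int_X(-u)\,d\mu'\le-2I+s(2C_0+I).$$
As $s\le1$, this proves $H+I\le2C_0s$.

In particular, \eqref{eqn:u} gives $\int_X(-u)\,d\mu'\le4C_0$. By Jensen's inequality,
$$0\le\int_X\log h\,d\mu'\le2\int_X\psi\,d\mu'+4C_0 .$$
So $\inf_X\psi\ge-3C_0$ by \eqref{eqn:green}, and $\int_Xe^{-su}d\mu=\int_Xe^{-2\psi}d\mu'\le e^{6C_0}$.
\end{proof}

The next lemma improves the assumed diameter bound. Fix $\tau_0\in(0,1/(2C_0)]$ with $C_0\tau_0<(2C_0)^{-2}$, and set $\alpha=\tau_0^2/(2C_0)$. Then $\alpha\in(0,1)$ depends only on $n$ and $D$.

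\begin{lemma}\label{lemma:diam}
If $s\le\alpha$ and $\diam(X,\omega_s)\le D+4$, then $\diam(X,\omega_s)\le D+3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:H}, $H\le\tau_0^2$. Now $H$ is the sum of the two nonnegative numbers $\int_Xh\log h\,d\mu$ and $-\int_X\log h\,d\mu$, so each of them is at most $\tau_0^2$. The first bound and Pinsker's inequality give
\begin{equation}\label{eqn:TV}
|\mu(B)-\mu'(B)|\le\tau_0\qquad\text{for every Borel set }B .
\end{equation}

To use the second bound, let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $\omega_s$ with respect to $\theta$. Their product is $h$. Since $[\omega_s]=[\theta]$, their sum has $\mu$-average $n$. The elementary inequality $(\sqrt\lambda-1)^2\le\lambda-1-\log\lambda$ then yields
$$\int_X(\sqrt{\lambda_1}-1)^2\,d\mu\le\int_X\sum_j(\lambda_j-1-\log\lambda_j)\,d\mu=-\int_X\log h\,d\mu\le\tau_0^2 .$$
Thus $g=|\sqrt{\lambda_1}-1|$ satisfies $\int_Xg\,d\mu\le\tau_0$. A minimizing $\theta$-geodesic $\ell_{xy}$ has $\omega_s$-length at most $D+\int_{\ell_{xy}}g$. Applying (R3) to $\theta$, we obtain
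\begin{equation}\label{eqn:pairs}
(\mu\otimes\mu)\big\{(x,y):d_{\omega_s}(x,y)>D+1\big\}\le C_0\tau_0<(2C_0)^{-2}.
\end{equation}

Suppose that $d_{\omega_s}(x_1,x_2)>D+3$, and let $B_j=B_{\omega_s}(x_j,1)$. Then $B_1\times B_2$ is contained in the set in \eqref{eqn:pairs}. But (R1) for $\omega_s$ and \eqref{eqn:TV} give $\mu(B_j)\ge C_0^{-1}-\tau_0\ge(2C_0)^{-1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
The function $s\mapsto\diam(X,\omega_s)$ is continuous and is at most $D$ at $s=0$. By Lemma \ref{lemma:diam}, it takes no value in $(D+3,D+4]$ for $s\in[0,\alpha]$. Hence $\diam(X,\omega_\alpha)\le D+3$, and Lemma \ref{lemma:H} gives $\int_Xe^{-\alpha u}d\mu_\theta\le e^{6C_0}$.
\end{proof}

\section{Uniform entropy bounds}\label{sec:entropy}

In this section $(\sigma,\mu)$ is as in Theorem \ref{thm:tech}, and all constants depend only on $n$ and $A$. Note that $0\le c\le n$. For a K\"ahler metric $\omega$ with $\mu_\omega=e^F\mu$, let $\Ent(\omega)=\int_XF\,d\mu_\omega\ge0$.

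\begin{prop}\label{prop:entropy}
If \eqref{eqn:variance} holds with $\epsilon_0=\epsilon_0(n,A)$ small enough, then $[\sigma]$ contains a cscK metric, and every such metric $\omega$ satisfies $\Ent(\omega)\le C$.
\end{prop}

Jensen's inequality for $\mu_\omega$, applied to $-\psi/A-F$, turns \eqref{eqn:integrable} into
\begin{equation}\label{eqn:jensen}
\int_X(-\psi)\,d\mu_\omega\le A\big(\Ent(\omega)+\log A\big)\qquad\text{for all }\psi\in\PSH_0(\sigma).
\end{equation}
By the Chen-Tian formula, the Mabuchi $K$-energy is, up to an additive constant,
$$K(\varphi)=\Ent(\sigma_\varphi)+J_\eta(\varphi),$$
where, with $V=[\sigma]^n$,
\begin{equation}\label{eqn:J}
J_\eta(\varphi)=\frac1V\sum_{j=0}^{n-1}\int_X\varphi\,\eta\wedge\sigma_\varphi^j\wedge\sigma^{n-1-j}-\frac{c}{(n+1)V}\sum_{j=0}^n\int_X\varphi\,\sigma_\varphi^j\wedge\sigma^{n-j}.
\end{equation}
In \cite{GJSS}, a functional of this type is bounded below by solving the $J$-equation, using a pointwise cone condition on the fixed manifold. We avoid this step. Condition \eqref{eqn:variance} says that $\sigma$ solves the $J$-equation approximately in $L^2$, and convexity lets the entropy absorb the error. That the entropy controls more than the energy was observed in \cite{DGL, GP}.

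\begin{lemma}\label{lemma:J}
Suppose that \eqref{eqn:variance} holds with $\epsilon_0\in(0,1]$. For every K\"ahler metric $\omega=\sigma_\varphi$ with $\sup_X\varphi=0$,
$$J_\eta(\varphi)\ge-C_1\,\epsilon_0^{\frac1{2n+2}}\big(1+\Ent(\omega)\big),\qquad C_1=C_1(n,A).$$
\end{lemma}

\begin{proof}
Let $(\varphi_\tau)_{\tau\in[0,1]}$ be Chen's weak geodesic from $0$ to $\varphi$ \cite{Ch1}. It is $C^1$ on $X\times[0,1]$ and convex in $\tau$, so
$$\dot\varphi_0\le\varphi\le\dot\varphi_1 .$$
We use two further standard facts. Since $\eta\ge0$, the function $\tau\mapsto J_\eta(\varphi_\tau)$ is convex \cite{Ch2, BB}. Moreover, the distribution of $\dot\varphi_0$ under $\mu_\sigma$ equals the distribution of $\dot\varphi_1$ under $\mu_\omega$ \cite{Be}.

Put $b=\tr_\sigma\eta-c$, so that $|b|\le n$ and $\int_X|b|\,d\mu_\sigma\le\sqrt{\epsilon_0}$. As $\tau\to0$, the quotient $\varphi_\tau/\tau$ tends uniformly to $\dot\varphi_0$, and the mixed Monge-Amp\`ere measures in \eqref{eqn:J} converge weakly. By convexity,
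$$J_\eta(\varphi)\ge\lim_{\tau\to0}\frac{J_\eta(\varphi_\tau)}{\tau}=\int_X\dot\varphi_0\,b\,d\mu_\sigma .$$
For any $L\ge0$ we have $|\dot\varphi_0b|\le L|b|+n(-\dot\varphi_0-L)_+$. Using the equality of distributions, and then $-\dot\varphi_1\le-\varphi$, we get
\begin{equation}\label{eqn:tail}
J_\eta(\varphi)\ge-L\sqrt{\epsilon_0}-n\int_X(-\varphi-L)_+\,d\mu_\omega .
\end{equation}

Apply Lemma \ref{lemma:compare} with $\rho=0$, $s=0$ and $a=1+\int_X(-\varphi)\,d\mu_\omega$. Choose $\delta=\epsilon_0^{1/(2n+2)}$ and $L=a\delta^{-n}$. Then $(-\varphi-L)_+\le\delta(1-\psi)$ for some $\psi\in\PSH_0(\sigma)$, and $L\sqrt{\epsilon_0}=a\delta$. So \eqref{eqn:tail} gives
$$J_\eta(\varphi)\ge-\delta\Big(a+n\int_X(1-\psi)\,d\mu_\omega\Big).$$
We conclude by applying \eqref{eqn:jensen} to $\varphi$ and to $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Choose $\epsilon_0\in(0,1]$ with $C_1\epsilon_0^{1/(2n+2)}\le1/2$. By Lemma \ref{lemma:J}, every K\"ahler potential with $\sup_X\varphi=0$ satisfies
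\begin{equation}\label{eqn:coercive}
K(\varphi)\ge\tfrac12\Ent(\sigma_\varphi)-\tfrac12 .
\end{equation}
Aubin's functional $I(\varphi)$ is at most $\int_X(-\varphi)\,d\mu_{\sigma_\varphi}$. So \eqref{eqn:jensen} and \eqref{eqn:coercive} show that $K\ge C^{-1}I-C$. By the theorem of Chen-Cheng \cite{CC}, this coercivity implies that $[\sigma]$ contains a cscK metric.

Let $\omega=\sigma_\varphi$ be any cscK metric, with $\sup_X\varphi=0$. It minimizes $K$ by \cite{BB}. As a competitor, take the solution $\varphi_*\in\PSH_0(\sigma)$ of $\sigma_{\varphi_*}^n=V\mu$. Its entropy is zero, and $\|\varphi_*\|_{L^\infty}\le C$ by Proposition \ref{prop:K}. From \eqref{eqn:J} we get
$$K(\varphi)\le K(\varphi_*)=J_\eta(\varphi_*)\le2c\,\|\varphi_*\|_{L^\infty}\le C .$$
Together with \eqref{eqn:coercive}, this bounds $\Ent(\omega)$.
\end{proof}

\section{From entropy bounds to $L^\infty$ estimates}\label{sec:Linfty}

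The argument in this section follows Chen-Cheng \cite{CC} and Guo-Phong \cite{GP}. We check that it uses the manifold only through \eqref{eqn:integrable}.

\begin{prop}\label{prop:Linfty}
Let $(\sigma,\mu)$ be $A$-integrable, with $\sigma$ K\"ahler and $\eta=-\ric(\mu)\le\sigma$. Let $\omega=\sigma_\varphi$ be K\"ahler, with $\sup_X\varphi=0$ and $\mu_\omega=e^F\mu$. If $R(\omega)\le\Lambda$ and $\Ent(\omega)\le\Lambda$, then
$$\varphi\ge-C,\qquad F\le C,\qquad C=C(n,A,\Lambda).$$
If in addition $\eta\ge0$ and $R(\omega)\ge-\Lambda$, then $F\ge-C$.
\end{prop}

\begin{proof}
Let $w=\sqrt{1+F^2}-2\varphi$ and $M=\int_Xw\,d\mu_\omega$. Since $\int_X|F|\,d\mu_\omega\le\Ent(\omega)+2/e$, inequality \eqref{eqn:jensen} gives $1\le M\le C$. Let $\psi\in\PSH_0(\sigma)$ solve $\sigma_\psi^n=M^{-1}w\,\omega^n$, and put $\delta=1/(4A)$.

We claim that every smooth function $v$ with $\Delta_\omega v\ge-\Lambda-n$ and $v-\varphi\le w$ satisfies
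\begin{equation}\label{eqn:claim}
v\le C-\delta\psi .
\end{equation}
Indeed, at a maximum point of $v+\delta(\psi-\varphi)$,
$$0\ge-\Lambda-n+\delta(\tr_\omega\sigma_\psi-n)\ge-\Lambda-2n+\delta n(w/M)^{1/n}.$$
So $w\le C$ at that point, and the maximum value is at most $v-\varphi\le w\le C$. Since $\varphi\le0$, the claim follows.

We have $\Delta_\omega F=-R(\omega)-\tr_\omega\eta$, and hence
$$\Delta_\omega(F-\varphi)=-R(\omega)-n+\tr_\omega(\sigma-\eta)\ge-\Lambda-n .$$
Thus \eqref{eqn:claim} applies to $v=F-\varphi$ and gives $F\le C-\delta\psi$. By \eqref{eqn:integrable}, $\int_Xe^{4F}d\mu\le C$. Proposition \ref{prop:K} now bounds $\varphi$. It follows that $w\le C+|F|$, so the density $M^{-1}we^F$ of $\mu_{\sigma_\psi}$ is bounded in $L^2(\mu)$. A second application of Proposition \ref{prop:K} bounds $\psi$, and therefore $F\le C$.

Under the additional hypotheses, $\Delta_\omega(-F)=R(\omega)+\tr_\omega\eta\ge-\Lambda$. Then \eqref{eqn:claim} applies to $v=-F$ and gives $F\ge-C$.
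\end{proof}

For the cscK metrics in Theorem \ref{thm:tech} we have $|R(\omega)|=c\le n$. So Propositions \ref{prop:entropy} and \ref{prop:Linfty} prove Theorem \ref{thm:tech}, and with it Theorem \ref{thm:main}.

For Theorem \ref{thm:further}(a), take $\sigma=\theta$ and $\mu=\mu_\theta$. This pair is $A(n,D)$-integrable by \eqref{eqn:transfer}, and $\eta=-\ric(\theta)\le\theta$. Proposition \ref{prop:Linfty} bounds $F$ from above, and Proposition \ref{prop:geom} gives \eqref{eqn:geom}.

\section{The K\"ahler-Ricci flow}\label{sec:flow}

It remains to prove Theorem \ref{thm:further}(b). Put $\eta=-\ric(\theta)\le\theta$, and write the flow as
$$\omega(s)=\theta+s\eta+\ddbar\phi,\qquad\dot\phi=\log\frac{\omega(s)^n}{\theta^n},\qquad\phi(\cdot,0)=0 .$$
The metric $\omega(s)/(1+s)$ is cohomologous to $\sigma=(\theta+s\eta)/(1+s)\le\theta$. Let $v(s)=[\omega(s)]^n/[\theta]^n$. By \eqref{eqn:transfer} and Proposition \ref{prop:geom}, it suffices to show that
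\begin{equation}\label{eqn:flow}
\dot\phi(\cdot,s)\le\log v(s)+C(n,D)\qquad\text{for }0\le s<T/2 .
\end{equation}

By the Khovanskii-Teissier inequalities, $v^{1/n}$ is concave on $[0,T)$, and it is positive there. For $0\le r\le s<T/2$, we can write $s$ as a convex combination of $r$ and $2s$ with weight at least $1/2$ on $r$. Hence
\begin{equation}\label{eqn:vol}
v(r)\le2^nv(s).
\end{equation}

Suppose first that $s\le1$. The bound $R\ge-n$ is preserved by the flow and $\ddot\phi=-R$, so $\dot\phi\le n$. Taking $r=0$ in \eqref{eqn:vol} gives $v(s)\ge2^{-n}$, and \eqref{eqn:flow} follows.

Now suppose that $s\ge1$. A direct computation gives
$$(\partial_s-\Delta_{\omega(s)})(s\dot\phi-\phi-ns)=-\tr_{\omega(s)}\theta<0,$$
so $\dot\phi\le\phi/s+n$ by the maximum principle. The function $\phi/(1+s)$ is $\theta$-plurisubharmonic. By (R2), Jensen's inequality and \eqref{eqn:vol},
\begin{align*}
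\sup_X\phi(\cdot,s)&\le\int_0^s\!\!\int_X\dot\phi(\cdot,r)\,d\mu_\theta\,dr+C_0(1+s)\\
&\le\int_0^s\log v(r)\,dr+2C_0s\le s\log\big(2^nv(s)\big)+2C_0s .
\end{align*}
This proves \eqref{eqn:flow} and completes the proof of Theorem \ref{thm:further}.

\end{document}
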